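# One extra column: a short proof of the Fomin–Zelevinsky separation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separation formula of *Cluster algebras IV* expresses every cluster variable, over any coefficient semifield, through its $F$-polynomial and $g$-vector. We prove it by appending one column to the exchange matrix of the final seed. The cluster variable then becomes the ratio of two solutions of the same recurrence, and this ratio is the formula. Two short supplements prove that $F$ is a polynomial and that its constant term is $1$. The second is an elementary proof of the sign-coherence of $c$-vectors for all skew-symmetrizable matrices. All proofs start from the definitions.

## 1. Statements and earlier work

### Definitions

We follow [FZ4]. Write $[a]_+=\max(a,0)$, entrywise for vectors, and $x^v=\prod_i x_i^{v_i}$. The standard basis of $\mathbb Z^n$ is $e_1,\dots,e_n$.

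A *semifield* $\mathbb P$ is a multiplicative abelian group with a commutative, associative addition $\oplus$ over which multiplication distributes. The semifield $\operatorname{Trop}(z)$ consists of the Laurent monomials in variables $z_1,\dots,z_r$, with $z^a\oplus z^b=z^{\min(a,b)}$.

The semifield $\mathbb Q_{\rm sf}(u)$ consists of the rational functions $G=N/D$, where $N,D$ are nonzero polynomials in $u=(u_1,\dots,u_n)$ with nonnegative integer coefficients. Such a $G$ has a value $G|_{\mathbb P}(y)$ at every $y\in\mathbb P^n$. This is well defined, because an identity $ND'=N'D$ between such polynomials holds in every semifield. We write $G(\cdot)$ for evaluation with ordinary addition.

Let $\mathcal F$ be a field of rational functions in $n$ variables over the fraction field of $\mathbb{ZP}$. A *seed* $(x,y,B)$ consists of a free generating tuple $x$ of $\mathcal F$, a tuple $y\in\mathbb P^n$, and an $n\times n$ integer matrix $B$ with $d_ib_{ij}=-d_jb_{ji}$ for some positive integers $d_i$. Let $b_j$ be the $j$th column of $B$, and put
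$$\hat y_j=y_j\,x^{b_j}.$$

*Mutation* in direction $k$ sets $b'_k=-b_k$, $y'_k=y_k^{-1}$ and, for $i,j\ne k$,
$$b'_{kj}=-b_{kj},\qquad b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj},\tag{1}$$
$$y'_j=y_j\,y_k^{[b_{kj}]_+}(1\oplus y_k)^{-b_{kj}},\tag{2}$$
$$x'_i=x_i,\qquad x_kx'_k=x^{[-b_k]_+}\,\frac{1+\hat y_k}{1\oplus y_k}.\tag{3}$$
The same $d_i$ work for $B'$. Replacing $(b_{ik},b_{kj},y_k)$ by $(-b_{ik},-b_{kj},y_k^{-1})$ negates the increment in (1) and inverts the multiplier of $y_j$ in (2). Hence mutation is an involution, and (1) and (2) commute with $(y,B)\mapsto(y^{-1},-B)$.

A *cluster pattern* assigns a seed $(x_t,y_t,B_t)$ to each vertex $t$ of the $n$-regular tree with edge labels $1,\dots,n$, so that an edge labelled $k$ is a mutation in direction $k$. Entries are written $x_{i;t}$, $y_{j;t}$, $b_{ij;t}$. Fix an initial vertex $t_0$, with seed $(x,y,B)$.

The pattern has *principal coefficients* if $\mathbb P=\operatorname{Trop}(u)$ and $y=u$. Its cluster variables are then subtraction-free rational functions $X_{\ell;t}(x;u)$. Define
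$$F_{\ell;t}(u)=X_{\ell;t}(1,\dots,1;u)\in\mathbb Q_{\rm sf}(u).$$
In this pattern $y_{j;t}=u^{c_{j;t}}$, which defines the *$c$-vectors* $c_{j;t}=(c_{ij;t})_i$.

### The main theorem

**Theorem A** (separation formula; [FZ4, Theorem 3.7, Proposition 6.1, Corollary 6.3]). *Fix $B,t_0,\ell,t$. The function $X_{\ell;t}$ is homogeneous for the grading $\deg x_i=e_i$, $\deg u_j=-b_j$. Let $g\in\mathbb Z^n$ be its degree. In every cluster pattern with initial seed $(x,y,B)$, over any semifield $\mathbb P$,*
$$x_{\ell;t}=\frac{X_{\ell;t}(x;y)}{F_{\ell;t}|_{\mathbb P}(y)}=x^g\,\frac{F_{\ell;t}(\hat y)}{F_{\ell;t}|_{\mathbb P}(y)}.$$

Its proof is Section 2. The formula is normally used together with two further facts, which we prove in Sections 3 and 4. Theorem A does not depend on them.

**Theorem B** ([FZ1, Theorem 3.1], [FZ2, Proposition 11.2], [FZ4, Proposition 3.6]). *Each $F_{\ell;t}$ lies in $\mathbb Z[u]$. For every vertex $s$, all cluster variables lie in $\mathbb{ZP}[x_s^{\pm1}]$. If $\mathbb P=\operatorname{Trop}(z)$, they lie in $\mathbb Z[z][x_s^{\pm1}]$.*

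**Theorem C** ([FZ4, Conjecture 5.4], proved in [GHKK]). *Each $F_{\ell;t}$ has constant term $1$. Each $c$-vector is nonzero, and its entries are all nonnegative or all nonpositive.*

### Earlier proofs

The proofs of Theorem A that I know share one ingredient: the $\hat y_j$ mutate by rule (2), with $+$ in place of $\oplus$. This is [FZ4, Proposition 3.9], which extends [GSV] and [FG]. A second argument then carries the formula through the exchange relations.

- Fomin and Zelevinsky derive a recurrence for $F$. An induction compares it with the recurrences for general and for principal cluster variables. Another induction gives homogeneity, and a rescaling gives the second formula.
- Nakanishi [N1, Theorem 4.16] uses recurrences for the $c$-vectors, $g$-vectors and $F$-polynomials. He verifies by induction a formula for $y_{j;t}$, and then the formula for $x_{\ell;t}$. Amagai's recent generalization [A] follows this method. The alternative proof in [N2, Theorem 1.23] treats cluster variables without coefficients.
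- Fraser [Fr], building on Fomin and Thurston [FT], views separation as a rescaling of non-normalized seeds. This rests on checking that mutation respects rescaling orbits.

The standard proof of Theorem B uses the Laurent phenomenon [FZ1] (see also [FWZ, §3.3] and [GHK]) and a separate induction to exclude frozen variables from denominators [FZ2].

Theorem C was proved for skew-symmetric matrices using quivers with potentials [DWZ], cluster categories [P] and Donaldson–Thomas theory [Nag]. It was proved in general using scattering diagrams [GHKK]. See also the Newton polytope approach of [LP]. Nakanishi [N3, §4] noted the lack of an elementary proof, and in 2026 Burcroff and Neville [BN] still describe the known proofs as relying on heavy machinery.

### What is new

The statements are known. The contribution is their proofs.

1. **Theorem A needs no second argument.** The $\hat y$-identity, applied to one extra column, already is the separation formula. We reprove that identity in one display, which is the only use of the exchange relation. No recurrence for $X$, $F$, $g$ or $c$ appears, and no non-normalized seeds. Both formulas and homogeneity come out together.
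2. The extra column reduces Theorem B to a statement about $y$-variables. There the only denominator to exclude is the prime $1+y_k$, so no coprimality lemmas are needed. Frozen variables need no separate induction.
3. Theorem C follows from Theorem B by one short induction.

I have not found the arguments in items 1 and 3 in the literature. Borrowed ideas are credited at the end of each section.

## 2. Proof of Theorem A

Give each seed an extra column $b_0\in\mathbb Z^n$ and an extra coefficient $y_0\in\mathbb P$, and put $\hat y_0=y_0x^{b_0}$. Let $b_0$ and $y_0$ mutate by (1) and (2) with $j=0$. There is no extra row, no extra cluster variable, and no mutation in direction $0$.

The extra data do not affect the rest of the pattern. Mutation remains an involution, so we may prescribe $b_0$ at any one vertex.

**Lemma 1.** *Under mutation in direction $k$, we have $\hat y'_k=\hat y_k^{-1}$ and*
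$$\hat y'_j=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\qquad(0\le j\le n,\ j\ne k).$$

*Proof.* The first identity holds because $b_{kk}=0$. For the second, put $\beta=b_{kj}$. Rule (1) says that
$$(x')^{b'_j}=x^{b_j}\,\bigl(x^{b_k}\bigr)^{[\beta]_+}\left(\frac{x_kx'_k}{x^{[-b_k]_+}}\right)^{-\beta}.$$
By (3), the last fraction is $(1+\hat y_k)/(1\oplus y_k)$. Now multiply by (2). ∎

*Proof of Theorem A.* Prescribe $b_{0;t}=e_\ell$ at the **final** vertex $t$. Let $h=b_{0;t_0}$, and choose any initial value $y_0$. By the definition of $\hat y_0$,
$$\frac{\hat y_{0;t}}{y_{0;t}}=x_{\ell;t},\qquad\frac{\hat y_0}{y_0}=x^h.$$

Applying (2) along the path from $t_0$ to $t$ gives $y_{0;t}=y_0\,R|_{\mathbb P}(y)$, where $R\in\mathbb Q_{\rm sf}(u_1,\dots,u_n)$ depends only on $B,t_0,\ell,t$. By Lemma 1, the same steps give $\hat y_{0;t}=\hat y_0\,R(\hat y)$. Dividing,
$$x_{\ell;t}=x^h\,\frac{R(\hat y)}{R|_{\mathbb P}(y)}.$$

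It remains to normalize $R$. Write $R|_{\operatorname{Trop}(u)}(u)=u^a$, and put $F=u^{-a}R$ and $g=h+Ba$. Since $\hat y^a/y^a=x^{Ba}$,
$$x_{\ell;t}=x^g\,\frac{F(\hat y)}{F|_{\mathbb P}(y)},\qquad F|_{\operatorname{Trop}(u)}(u)=1.\tag{4}$$
For principal coefficients, (4) reads
$$X_{\ell;t}(x;u)=x^g\,F(u_1x^{b_1},\dots,u_nx^{b_n}).$$
Thus $X_{\ell;t}$ is homogeneous of degree $g$. Setting $x=(1,\dots,1)$ gives $F=F_{\ell;t}$, and setting $u=y$ gives $X_{\ell;t}(x;y)=x^gF(\hat y)$. So (4) is the theorem. ∎

**Example.** Let $B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, let $t$ be reached by mutating at $2$ and then at $1$, and take $\ell=1$. The column $e_1$ at $t$ becomes $-e_1$ at both earlier vertices. The first mutation leaves $y_0$ unchanged, and the second multiplies it by $1\oplus y_1(1\oplus y_2)$. Hence
$$x_{1;t}=x_1^{-1}\,\frac{1+\hat y_1+\hat y_1\hat y_2}{1\oplus y_1\oplus y_1y_2},$$
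in agreement with [FZ4, Table 1].

**Remark.** The companion formula [FZ4, Proposition 3.13] follows as it does there. Write $y_{j;t}=Y|_{\mathbb P}(y)$ by iterating (2). For principal coefficients, Lemma 1 gives $Y(\hat y)=u^{c_{j;t}}\prod_iX_{i;t}^{b_{ij;t}}$. Setting $x=(1,\dots,1)$ gives $Y=u^{c_{j;t}}\prod_iF_{i;t}^{b_{ij;t}}$.

*Credit.* Extra frozen indices are a standard device; see [FG]. The idea that $g$-vectors transform like an extra row or column of an exchange matrix appears in [FZ4, Conjecture 7.12] and [R]. We did not use that fact.

## 3. Proof of Theorem B

Run (1) and (2), including the extra column, with ordinary addition and with independent initial variables $u_0,\dots,u_n$. Mutation is invertible, so $y_{0;s},\dots,y_{n;s}$ are algebraically independent at every vertex $s$. Put
$$L_s=\mathbb Z[y_{0;s}^{\pm1},\dots,y_{n;s}^{\pm1}].$$

**Proposition 2.** *If $0\le m\le n$ and the column $b_{m;t}$ is nonnegative, then $y_{m;t}\in L_s$ for every $s$.*

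*Proof.* Induct on the distance from $s$ to $t$. Distance $0$ is trivial. Suppose $s$ and $t$ are joined by an edge $k$. Then either $m=k$ and $y_{m;t}=y_{k;s}^{-1}$, or the exponent of $1+y_{k;s}$ in (2) is $-b_{km;s}=b_{km;t}\ge0$.

Otherwise the path from $s$ to $t$ begins with an edge $k$ to $s'$, followed by an edge $j\ne k$ to $s''$. Let $s'''$ be the $k$-neighbour of $s''$. Mark the data at these four vertices by the corresponding number of primes. Both $s'$ and $s'''$ are closer to $t$ than $s$ is, so $y_{m;t}\in L_{s'}\cap L_{s'''}$.

Let $\nu$ be the valuation at the prime $p=1+y_k$ of the factorial ring $L_s$. By (2), $L_{s'}\subset L_s[1/p]$. It therefore suffices to show that $\nu\ge0$ on $L_{s'''}$, which follows from
$$\nu(y'''_i)=0\qquad(0\le i\le n).\tag{5}$$

The symmetry $(y,B)\mapsto(y^{-1},-B)$ changes neither $\nu$ nor assertion (5). So in proving (5) we may assume that $\beta=-b_{kj}$ and $\gamma=b_{jk}$ are both positive or both zero.

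By (2), $\nu(y'_i)=b'_{ki}$ for all $i$. Also $y'_j=y_jp^\beta$, so $\nu(1+y'_j)=0$. Rules (2) and (1) then give
$$\nu(y''_j)=-\beta=b''_{kj},\qquad\nu(y''_i)=b'_{ki}+\beta\,[b'_{ji}]_+=b''_{ki}\quad(i\ne j).$$
In particular $\nu(y''_k)=0$, and so $\nu(y'''_k)=0$. Next,
$$y_k(1+y''_k)=y_k+(1+y_jp^\beta)^\gamma.$$
This polynomial vanishes at $y_k=-1$, so $p$ divides it. It equals $p$ at $y_j=0$, so $p^2$ does not. Thus $\nu(1+y''_k)=1$. For $i\ne k$, rule (2) now gives $\nu(y'''_i)=b''_{ki}-b''_{ki}=0$. This proves (5). ∎

*Proof of Theorem B.* With $b_{0;t}=e_\ell$, Proposition 2 shows that $u_0R$ is an integer Laurent polynomial. Hence so is $F=F_{\ell;t}$. Write $F=\sum_vf_vu^v$.

For $\mathbb P=\operatorname{Trop}(z)$ and any $y\in\mathbb P^n$, we claim that
$$F|_{\mathbb P}(y)=\bigoplus_{f_v\ne0}y^v.\tag{6}$$
Fix $i$, and give $u_j$ the weight equal to the exponent of $z_i$ in $y_j$. The exponent of $z_i$ on the right of (6) is the least weight of a monomial of $F$. Write $FD=N$, where $N,D$ have nonnegative coefficients. The exponent on the left is the least weight in $N$ minus the least weight in $D$. Least weights add under multiplication of nonzero Laurent polynomials, so the two exponents agree.

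By (4) and (6), the least exponent of each $u_i$ in $F$ is $0$. Hence $F\in\mathbb Z[u]$. Theorem A now reads
$$x_{\ell;t}=\sum_vf_v\,\frac{y^v}{F|_{\mathbb P}(y)}\,x^{g+Bv}\in\mathbb{ZP}[x^{\pm1}].$$
If $\mathbb P=\operatorname{Trop}(z)$, then by (6) each fraction with $f_v\neq0$ is a monomial in $z$ with nonnegative exponents. Finally, any vertex $s$ may serve as the initial vertex. ∎

*Credit.* The detour $k,j,k$ is from [FZ1]. Following one divisor in $y$-coordinates is in the spirit of [GHK]. For $m\ne0$, Proposition 2 is [FZ4, Proposition 3.15], which contains the Laurent phenomenon for $Y$-systems. It is deduced there from the Laurent phenomenon for cluster variables. The extra column reverses that implication.

## 4. Proof of Theorem C

Work with principal coefficients at $t_0$. Consider the ring of rational functions in $x,u$ that can be written with a denominator not vanishing identically at $u=0$. Setting $u=0$ is a homomorphism $f\mapsto\bar f$ from this ring to $\mathbb Q(x)$. By Theorem B, it is defined on all cluster variables.

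We prove the following by induction on the distance from $t_0$ to $t$.

> $(H_t)$ Each $\bar x_{j;t}$ is a Laurent monomial in $x$ with coefficient $1$. Moreover, there are integers $m_{ij}$ such that, for all $i,j$,
> $$x_i=\prod_j\bar x_{j;t}^{\,m_{ij}},\qquad d_j\,m_{ij}=d_i\,c_{ij;t}.$$

At $t_0$, take $m_{ij}=\delta_{ij}$. Now assume $(H_t)$, fix any $k$, and let $t'$ be the $k$-neighbour of $t$. Below, $b$ and $c$ refer to the vertex $t$.

The $n$ elements $\bar x_{j;t}$ generate $\mathbb Q(x)$, so they are algebraically independent. Also $c_k\ne0$, since otherwise $n-1$ of them would generate $\mathbb Q(x)$. The exchange relation (3) is
$$x_{k;t}\,x_{k;t'}=E,\qquad E=u^{[c_k]_+}x_t^{[b_k]_+}+u^{[-c_k]_+}x_t^{[-b_k]_+}.$$

**Step 1: if $c_k$ has a negative entry, then $c_k\le0$.** Suppose $c_{ik}<0$, so that $r=m_{ik}<0$. Put
$$K=\mathbb Z[u][x_{j;t}^{\pm1}:j\ne k].$$
Then $E\in K$, and the bar map is defined on $K$ because $\bar x_{j;t}\ne0$.

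By Theorem B, the *initial* variable $x_i$ has an expansion in the cluster at $t$:
$$x_i=\sum_qA_q\,x_{k;t}^{\,q},\qquad A_q\in K.$$
Set $u=0$ and compare with $(H_t)$. Algebraic independence of the $\bar x_{j;t}$ gives $\bar A_r\ne0$.

The expansion of $x_i$ in the cluster at $t'$ is $\sum_qA_qE^q\,x_{k;t'}^{-q}$. So Theorem B at $t'$ gives $A_rE^r\in K$. As $r<0$, this means that $E$ divides $A_r$ in $K$. Therefore $\bar E\ne0$.

The second term of $E$ vanishes at $u=0$, because $c_{ik}<0$. So the first term does not vanish, and $[c_k]_+=0$.

**Step 2: $(H_{t'})$ holds.** By Step 1, $\varepsilon c_k\ge0$ for some $\varepsilon=\pm1$. Since $c_k\ne0$, exactly one term of $E$ survives at $u=0$:
$$\bar x_{k;t}\,\bar x_{k;t'}=\prod_{j\ne k}\bar x_{j;t}^{\,[-\varepsilon b_{jk}]_+}.$$
Thus $\bar x_{k;t'}$ is a Laurent monomial with coefficient $1$. Eliminating $\bar x_{k;t}$ from $(H_t)$ gives $x_i=\prod_j\bar x_{j;t'}^{\,m'_{ij}}$, where
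$$m'_{ik}=-m_{ik},\qquad m'_{ij}=m_{ij}+[-\varepsilon b_{jk}]_+\,m_{ik}\quad(j\ne k).$$

The sum $1\oplus u^{c_k}$ equals $1$ if $\varepsilon=1$, and $u^{c_k}$ if $\varepsilon=-1$. So coefficient mutation gives
$$c'_{ik}=-c_{ik},\qquad c'_{ij}=c_{ij}+[\varepsilon b_{kj}]_+\,c_{ik}\quad(j\ne k).$$
Since $d_j[-\varepsilon b_{jk}]_+=d_k[\varepsilon b_{kj}]_+$, we obtain $d_jm'_{ij}=d_ic'_{ij}$. This completes the induction.

Step 1 now applies at every vertex and in every direction, which proves the assertion on $c$-vectors. Finally, $F_{\ell;t}(0)$ is the value of the monomial $\bar x_{\ell;t}$ at $x=(1,\dots,1)$, which is $1$. ∎

*Credit.* The divisibility test for adjacent clusters is from [BFZ, §4]. The specialization $u=0$ also plays a central role in [GHKK]. The relation $d_jm_{ij}=d_ic_{ij}$ is the tropical duality of Nakanishi and Zelevinsky [NZ], and Step 2 is essentially their derivation of it from sign-coherence. The new point is Step 1: duality at a vertex, together with the Laurent phenomenon, forces sign-coherence at that vertex. This closes the induction.
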